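\documentclass[rmp,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\vN}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\openone}

\begin{document}
\title{Internal Energy and Heat at Strong Coupling: State Functions but No Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamiltonian of mean force determines the equilibrium thermodynamics of a strongly coupled open system but leaves its fluctuating energy, and with it the heat, largely arbitrary. This ambiguity is resolved for quantum systems with finitely many levels. The second law, together with the condition that a sudden change of the system Hamiltonian exchanges no heat, admits exactly one internal energy, one entropy, and one average heat. These follow from the reduced state but cannot be represented by operators unless system and environment do not interact. Every free energy composed of an expectation value and the von Neumann entropy violates the second law in some process. The least possible violation is characterized exactly and is bounded on both sides by system-environment correlations. An internal energy operator of the system is excluded at every temperature for finite and for harmonic environments, and at all but isolated temperatures for other environments with bounded coupling. For a generic finite environment, operators of the total system exist but yield no heat between stationary states. The spin-boson model and the $XY$ chain serve as examples.
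\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Since its formulation in the 19th century, the first law of thermodynamics has asserted that work and heat add up to the change of a function of state. Statistical mechanics identifies this function with the mean value of an observable, the Hamiltonian, provided that the interaction with the surroundings carries negligible energy. Small systems rarely meet this condition. Their equilibrium is described by the potential of mean force \citep{Kirkwood35} and its generalization, the Hamiltonian of mean force $H^*$ \citep{Jarzynski04,Campisi09}. Each thermodynamic potential is then the excess of its value for the total system over that for the bare environment.

\citet{TH16,TH20} pointed out that these equilibrium values do not determine a fluctuating internal energy. Any term with zero equilibrium mean can be added to the classical expression $\partial_\beta(\beta H^*)$ of \citet{Seifert16} or to its quantum counterpart. Lacking a principle that would fix this term, they concluded that not even the average heat is defined for a process ending out of equilibrium.

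Later work developed particular choices. \citet{SE19} proved a quantum second law in terms of $H^*$ for processes starting in equilibrium. They also argued that the classical ambiguity disappears if all nonequilibrium distributions are taken into account, and noted that the classical class of conditionally equilibrated initial states has no straightforward quantum analog \citep{SE20}. \citet{Gonzalez25} proposed a differently normalized Hamiltonian of mean force. The known negative results likewise concern particular candidates or models. \citet{Esposito15} ruled out the inclusion of a fixed fraction of the interaction energy in the heat of a driven quantum dot. \citet{Davoudi25} compared three definitions for sudden quenches and found numerically that the one based on $\partial_\beta(\beta H^*)$ can violate the second law.

Here we treat all candidates at once, for a quantum system with finitely many levels whose Hamiltonian can be controlled. Whenever system and environment interact, the following holds.\\
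(i) Exactly one internal energy and one entropy have the mean force equilibrium values, obey the Clausius inequality, and assign no heat to a sudden quench (Sec.~\ref{s:US}).\\
(ii) No free energy made of an expectation value and the von Neumann entropy obeys the second law for all preparations. The least violation is given by Eq.~(\ref{gap}) and bounded in Eq.~(\ref{bounds}).\\
(iii) No operator of the system represents the internal energy, with the possible exception of isolated temperatures. For finite and for harmonic environments there is no exception (Sec.~\ref{s:energy}).\\
(iv) For almost every coupling to a finite environment, operators that also act on the environment give zero heat between stationary states (Sec.~\ref{s:total}).

Our starting point is a known construction: the minimum of the total free energy at a fixed reduced state. It follows the maximum entropy method \citep{Jaynes57}, which \citet{Schofield26} recently applied to systems coupled to reservoirs, and thermal density functional theory \citep{Mermin65}. The minimizing state appears in the optimal protocols of \citet{Perarnau18}, and the minimum has been identified with the work that control of a subsystem can guarantee to extract \citep{Fin26}. We rederive what is needed of this and claim no novelty for the work bound (\ref{second}). The new results are (i)--(iv).

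\section{Equilibrium states and the mean force functional}
\subsection{Hamiltonian of mean force}
The system has $d\ge2$ levels, and the total Hamiltonian is
\begin{equation}
H_\tot=H_S+K,\qquad K=H_B+H_{SB}.
\end{equation}
Here $K$ is fixed, $H_B\ge0$, and $H_S$ may be any Hermitian operator of the system. We admit two kinds of environments. In the first, $e^{-\beta H_B}$ is of trace class for all $\beta>0$ and $H_{SB}$ is bounded. This includes all {\it finite} environments, meaning those with a finite-dimensional Hilbert space. A {\it harmonic} environment consists of any finite number $N$ of oscillators,
\begin{equation}
H_B=\sum_n\hbar\omega_na_n^\dagger a_n,\quad
H_{SB}=\sum_n(L_na_n^\dagger+L_n^\dagger a_n),
\end{equation}
with arbitrary system operators $L_n$. In both cases $H_{SB}^2\le c_1H_B+c_0$ for some constants, and hence $\pm H_{SB}\le\delta H_B+C_\delta$ for every $\delta>0$. Therefore $K$ is self-adjoint on the domain of $H_B$ and $e^{-\beta K}$ is of trace class. The coupling is called {\it trivial} if $H_{SB}$ is the sum of an operator of the system and an operator of the environment.

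We put $k_B=1$ and $T=1/\beta$, and mostly suppress the dependence on $\beta$. The canonical state is $\rho_\tot(H_S)=e^{-\beta H_\tot}/Z_\tot$, its reduction to the system is $\rho_S(H_S)$, and $\rho_B=e^{-\beta H_B}/Z_B$. The free energy and the Hamiltonian of mean force read
\begin{equation}
F_S=-T\ln\frac{Z_\tot}{Z_B},\qquad H^*=F_S-T\ln\rho_S,
\end{equation}
and $U_S=U_\tot-U_B$ and $S_S=S_\tot-S_B$ are the equilibrium energy and entropy. We write $\vN$ for the von Neumann entropy and $D$ for the relative entropy. The latter does not increase under partial traces and obeys Pinsker's inequality $D(\sigma\|\sigma')\ge\frac12\|\sigma-\sigma'\|_1^2$ \citep{Ohya93}. A {\it state} $\rho$ of the system is always an invertible density matrix, and total states $\sigma$ have finite energy.

\subsection{Equilibrium with a prescribed reduced state}
Every state $\rho$ is the equilibrium state for some system Hamiltonian. To see this, note that $F_S(A)$ is concave with gradient $\rho_S(A)$. Its Hessian is $-\beta$ times the Kubo-Mori covariance in the faithful state $\rho_\tot(A)$ and is thus negative definite on traceless $A$. Let $a_-$ and $a_+$ be the extreme eigenvalues of $A$, and $r>0$ the smallest one of $\rho$. The product of $\rho_B$ with a ground state of $A$, used as a trial state, gives $F_S(A)\le a_-+\text{const}$. On the other hand, $\Tr\rho A\ge a_-+r(a_+-a_-)$. Hence $F_S(A)-\Tr\rho A$ tends to $-\infty$ for large traceless $A$. It has a unique maximum $A_\rho$, at which $\rho_S(A_\rho)=\rho$. By the implicit function theorem $A_\rho$ is real analytic in $\rho$ and $\beta$.\footnote{By H\"older's inequality, the $n$th term of the Dyson series of $\Tr e^{-\beta K-M}$ in the system operator $M$ is at most $\|M\|^n\Tr e^{-(\mathrm{Re}\,\beta)K}/n!$. The trace is therefore holomorphic in $M$ and $\beta$ for $\mathrm{Re}\,\beta>0$.}

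We write $\pi[\rho]=\rho_\tot(A_\rho)$ and define the {\it mean force functional}
\begin{equation}\label{Phi}
\Phi(\rho)=\max_A\,[F_S(A)-\Tr\rho A]+T\vN(\rho).
\end{equation}
For any $\sigma$ with $\Tr_B\sigma=\rho$, insertion of $\ln\pi[\rho]$ into the relative entropy gives
\begin{equation}\label{pyth}
\begin{split}
\Tr K\sigma-T\vN(\sigma)-F_B={}&\Phi(\rho)-T\vN(\rho)\\
&+TD(\sigma\|\pi[\rho]).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{min}
\Phi(\rho)=\min_{\Tr_B\sigma=\rho}\big[\Tr H_{SB}\sigma+TD(\sigma\|\rho\otimes\rho_B)\big].
\end{equation}
From Eq.~(\ref{pyth}) with $\sigma=\pi[\rho]$ and the definition of $H^*$ one finds, for every $H_S$,
\begin{equation}\label{tangent}
\begin{split}
&\Phi(\rho)-\Tr\rho\,(H^*-H_S)\\
&\quad=T\big[D(\pi[\rho]\|\rho_\tot)-D(\rho\|\rho_S)\big]\ge0,
\end{split}
\end{equation}
with equality at $\rho=\rho_S(H_S)$. As a maximum of linear functions, $\Phi$ is therefore {\it convex}. The renormalization $H^*-H_S$ is its tangent plane at the equilibrium state.

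Next we multiply Eq.~(\ref{Phi}) by $\beta$ and take $\beta A$ as the variable. By stationarity only the explicit dependence on $\beta$ contributes to the derivative at fixed $\rho$, yielding
\begin{equation}\label{u}
u(\rho)\equiv\partial_\beta[\beta\Phi(\rho)]=\Tr K\pi[\rho]-U_B.
\end{equation}
Hence $U_S=\Tr\rho H_S+u(\rho)$ for $\rho=\rho_S(H_S)$.

\subsection{High temperatures and strong fields}
For later use we note two limits. The first is
\begin{equation}\label{hot}
\lim_{\beta\to0}\beta\Phi(\rho)=0.
\end{equation}
The choice $\sigma=\rho\otimes\rho_B$ in Eq.~(\ref{min}) gives $\beta\Phi\le\beta C_\delta+\delta\beta U_B$. Tracing out the system in the relative entropy and applying the Gibbs variational principle gives $\beta\Phi\ge-\beta C_\delta-\ln[Z_B(\beta-\delta\beta)/Z_B(\beta)]$ for $\delta<1$. For bounded coupling we may take $\delta=0$. For a harmonic environment $\beta U_B\le N$ and the ratio is at most $(1-\delta)^{-N}$, so Eq.~(\ref{hot}) follows by letting first $\beta$ and then $\delta$ tend to zero.

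For the second limit let $v$ be a unit vector of the system, $P=|v\rangle\langle v|$, and $\bar P=\id-P$. Put $K_v=H_B+\langle v|H_{SB}|v\rangle$ and $Z_v=\Tr_Be^{-\beta K_v}$. The states $\rho_b=\rho_S(b\bar P)$ satisfy, as $b\to\infty$,
\begin{equation}\label{pure}
\begin{split}
\rho_b\to P,\qquad
\Phi(\rho_b)&\to\Phi_v\equiv-T\ln(Z_v/Z_B),\\
u(\rho_b)&\to u_v\equiv\partial_\beta(\beta\Phi_v).
\end{split}
\end{equation}
Indeed, $Z_\tot\ge Z_v$ by the min-max principle. The Schwarz inequality applied to $\bar PH_{SB}P$ gives the form bound
\begin{equation}
\begin{split}
K+b\bar P\ge{}& P[K_v-\delta(c_1H_B+c_0)]P\\
&+\bar P(K+b-1/\delta)\bar P .
\end{split}
\end{equation}
Taking $b\to\infty$ and then $\delta\to0$ shows that $Z_\tot\to Z_v$. Since $F_S(b\bar P)$ is concave in $b$,
\begin{equation}
0\le b\Tr\rho_b\bar P\le2[F_S(b\bar P)-F_S(b\bar P/2)]\to0 .
\end{equation}
This proves the first two limits. The third follows because $\ln Z_\tot$ is convex in $\beta$, so that its derivative converges as well.

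\section{State functions out of equilibrium}
\subsection{Work and free energy}\label{s:work}
A {\it process} starts from a pair $(\rho,H_S)$ with the total state $\pi[\rho]$. This state is prepared by equilibrating at $A_\rho$ and then switching suddenly to $H_S$. It is the quantum version of the stationary preparation of \citet{Grabert77}. The process consists of finitely many steps of two kinds. In a driving step the total state evolves unitarily under a piecewise smooth $H_S(t)$, with jumps allowed. In a relaxation step $H_S$ is fixed and a weakly coupled superbath replaces the total state by $\rho_\tot(H_S)$. The work is $W=\int\Tr\rho(t)\,dH_S(t)$. The total state stays faithful, so the process ends in a pair $(\rho',H_S')$ with invertible $\rho'$.

We define the nonequilibrium free energy
\begin{equation}\label{F}
\cF(\rho,H_S)=\Tr\rho H_S-T\vN(\rho)+\Phi(\rho),
\end{equation}
which equals $F_S$ in equilibrium. By Eq.~(\ref{pyth}), the quantity $\Tr H_\tot\sigma-T\vN(\sigma)-F_B$ is never smaller than $\cF$ and coincides with it initially. Driving changes this quantity by the work done, and a relaxation lowers it by $TD(\sigma\|\rho_\tot)$. Hence
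\begin{equation}\label{second}
W\ge\Delta\cF .
\end{equation}

This bound can be approached between any two pairs. One quenches to $A_\rho$, moves to $A_{\rho'}$ in $n$ equal quenches $\delta A$, each followed by a relaxation, and finally quenches to $H_S'$. The first and last quench each cost exactly the change of $\cF$. If an intermediate step leads from $\rho_j$ to $\rho_{j+1}$, it costs $\Tr\rho_j\delta A$, while by concavity $F_S$ changes by at least $\Tr\rho_{j+1}\delta A$. Summing over $j$ gives $W-\Delta\cF\le\Tr(\rho-\rho')\delta A=O(1/n)$.

Consequently, for any competing function $F'(\rho,H_S)$ the largest violation of the second law is
\begin{equation}\label{osc}
\sup_{\text{processes}}(\Delta F'-W)=\sup(F'-\cF)-\inf(F'-\cF).
\end{equation}
The second law thus fixes the free energy up to a function of temperature, which a single equilibrium value removes.

\subsection{Internal energy, entropy, and heat}\label{s:US}
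Consider now arbitrary functions $U(\rho,H_S)$ and $S(\rho,H_S)$ with the equilibrium values $U_S$ and $S_S$, and define the heat by $Q=\Delta U-W$. By Eq.~(\ref{osc}), the Clausius inequality $Q\le T\Delta S$ holds for all processes if and only if $U-TS=\cF$. Given this, the following conditions are equivalent:\\
(1) A sudden quench exchanges no heat.\\
(2) At fixed $\rho$ the entropy does not depend on $H_S$.\\
(3) $U=\partial_\beta(\beta\cF)$ at fixed $\rho$ and $H_S$.

Each of the first two says that $U-\Tr\rho H_S$ is independent of $H_S$. Evaluating this difference at $H_S=A_\rho$ gives $u(\rho)$, which by Eq.~(\ref{u}) is also the content of (3). {\it The unique solution} is therefore
\begin{align}
U&=\Tr\rho H_S+u(\rho),\label{U}\\
S&=\vN(\pi[\rho])-S_B,\label{S}\\
Q&=\int\Tr H_S(t)\,d\rho(t)+u(\rho')-u(\rho),\label{Q}
\end{align}
where Eq.~(\ref{S}) follows from Eq.~(\ref{pyth}).

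Condition (1) merely says that no energy passes to an environment whose Hamiltonian is untouched and whose state has had no time to change. Note that the heat requires observations of the system only. Equation~(\ref{Phi}) implies $du=-\Tr[\partial_\beta(\beta A_\rho)\,d\rho]$, and $A_\rho$ follows from tomography of the equilibrium states.

\subsection{Classical systems}
For a classical system with phase-space point $\mathbf x$, the function $H^*-H_S$ does not depend on $H_S$. The functional $\Phi$ is then its average over $\rho(\mathbf x)$ and hence is {\it linear}. Equations~(\ref{U})--(\ref{Q}) reduce to the averages given by \citet{Seifert16}. If a term $h$ is added to his fluctuating energy, condition (1) requires $h$ to have zero mean in the equilibrium state of every system Hamiltonian. Varying that Hamiltonian by bounded functions of $\mathbf x$ shows that the mean of $h$ conditioned on $\mathbf x$ vanishes. Thus exactly one admissible fluctuating energy depends on $\mathbf x$ alone, in agreement with \citet{SE20}. We now show that quantum systems have none.

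\section{Operator-valued thermodynamic potentials}
\subsection{Convexity gap and correlations}
The deviation of $\Phi$ from linearity is measured by
\begin{equation}\label{gap}
\cG=\sup\Big[\sum_ip_i\Phi(\rho_i)-\Phi(\bar\rho)\Big],\quad\bar\rho=\sum_ip_i\rho_i,
\end{equation}
where the supremum runs over finite ensembles of states. This gap is controlled by the single equilibrium state $\pi_0=\pi[\id/d]$. Let $\pi_0^B=\Tr_S\pi_0$, let $\pi_\otimes=(\id/d)\otimes\pi_0^B$ be the product of its marginals, and put $\cC=\|\pi_0-\pi_\otimes\|_1$. Then
\begin{equation}\label{bounds}
\tfrac18\,T\cC^2\le\cG\le d\,T\,D(\pi_\otimes\|\pi_0).
\end{equation}

For the lower bound choose an orthonormal basis $\{v_i\}$ of the system and set
\begin{equation}
\sigma=\frac1d\sum_i|v_i\rangle\langle v_i|\otimes\frac{e^{-\beta K_{v_i}}}{Z_{v_i}} .
\end{equation}
For this state the left-hand side of Eq.~(\ref{pyth}) equals $d^{-1}\sum_i\Phi_{v_i}-T\ln d$. With Eq.~(\ref{pure}), the continuity of $\Phi$ at $\id/d$, and Pinsker's inequality we obtain
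\begin{equation}\label{pinsker}
\begin{split}
\cG&\ge\frac1d\sum_i\Phi_{v_i}-\Phi(\id/d)\\
&=TD(\sigma\|\pi_0)\ge\frac T2\|\sigma-\pi_0\|_1^2 .
\end{split}
\end{equation}
The dephasing map $\mathcal P$ in this basis is the average of the conjugations with the $d$ powers of the unitary $\sum_je^{2\pi ij/d}|v_j\rangle\langle v_j|$. One of them is the identity, and all leave $\sigma$ invariant. Therefore
\begin{equation}\label{pinch}
\|\pi_0-\mathcal P\pi_0\|_1\le\frac{2(d-1)}{d}\|\pi_0-\sigma\|_1 .
\end{equation}
The unitarily invariant average of $\mathcal P\pi_0$ over all bases is $(\pi_0+d\pi_\otimes)/(d+1)$. By the triangle inequality, the left-hand side of Eq.~(\ref{pinch}) is thus at least $d\,\cC/(d+1)$ for some basis. For this basis $\|\pi_0-\sigma\|_1\ge\cC/2$, and Eq.~(\ref{pinsker}) gives the lower bound.

For the upper bound put $\sigma=\rho\otimes\pi_0^B$ in Eq.~(\ref{pyth}). This shows that $\chi(\rho)=TD(\rho\otimes\pi_0^B\|\pi[\rho])$ is an affine function minus $\Phi(\rho)$. Hence $\chi$ is concave and nonnegative, and the bracket in Eq.~(\ref{gap}) is at most $\chi(\bar\rho)$. Because $\id/d$ is a mixture of $\bar\rho$, with weight $1/d$, and the state $(\id-\bar\rho)/(d-1)$, we have $\chi(\bar\rho)\le d\,\chi(\id/d)$. This completes the proof of Eq.~(\ref{bounds}).

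If $\pi_0=\pi_\otimes$, then $A_{\id/d}+K$ acts on the environment alone and the coupling is trivial. The converse is immediate. Hence, {\it at every temperature, $\cG>0$ if and only if the coupling is nontrivial}. By Eq.~(\ref{tangent}), $H^*-H_S$ is independent of $H_S$ only for trivial coupling.

\subsection{Free energy}\label{s:free}
Suppose that the energy is the mean of a system operator and that the entropy differs from $\vN(\rho)$ by such a mean. Both operators may depend on $\beta$ and $H_S$ in any way. The free energy then has the form
\begin{equation}\label{Fop}
F'(\rho,H_S)=\Tr\rho f(H_S)-T\vN(\rho).
\end{equation}
The usual choice is $f=H^*$. At fixed $H_S$, the difference $\cF-F'$ is $\Phi$ plus a linear function. The linear part drops out of the bracket in Eq.~(\ref{gap}), so $\cF-F'$ varies by at least $\cG$.

The value $\cG$ is attained. The least concave majorant $\hat\Phi$ of $\Phi$ obeys $\hat\Phi-\cG\le\Phi$. By the separation theorem an affine function $\Tr\rho\varphi$ lies between the concave left-hand side and the convex right-hand side. Then $0\le\Phi-\Tr\rho\varphi\le\cG$, and we may take $f=H_S+\varphi$. With Eq.~(\ref{osc}) we arrive at
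\begin{equation}\label{viol}
\min_f\ \sup_{\text{processes}}(\Delta F'-W)=\cG\ge\tfrac18T\cC^2 .
\end{equation}
{\it For nontrivial coupling, every free energy of the form (\ref{Fop}) violates the second law in some process.} Condition (1) was not used here.

There is no conflict with \citet{SE19}. For processes starting in equilibrium their inequality follows from Eqs.~(\ref{second}) and (\ref{tangent}). Equation~(\ref{viol}) shows that no choice of operator extends it to all stationary preparations, as is possible classically.

\subsection{Internal energy}\label{s:energy}
We now drop all assumptions on the entropy and ask only for a Hermitian system operator $e(H_S)$, possibly depending on $\beta$, with two properties:\\
(a) Its equilibrium mean is $U_S$.\\
(b) In a quench starting from equilibrium, its mean changes by the work done.

Property (a) is the requirement of \citet{TH20}, and (b) is a weak form of condition (1). Any fluctuating energy obtained by measuring the system, projectively or not, has a mean that is given by an operator and is therefore covered. Fix any $H_S'$ and put $\varphi=e(H_S')-H_S'$. A quench from $A_\rho$ to $H_S'$ shows that (a) and (b) imply
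\begin{equation}\label{lin}
\Tr\rho\varphi=u(\rho)\quad\text{for all }\rho .
\end{equation}
By analyticity, the same follows if (a) and (b) hold only on a nonempty open set of Hamiltonians. If they hold approximately for all Hamiltonians, the sum of their maximal errors is at least
\begin{equation}
\eta(\beta)=\inf_\varphi\sup_\rho|u(\rho)-\Tr\rho\varphi| .
\end{equation}

\subsubsection{General environments}
For a fixed ensemble let $j(\beta)$ be $\beta$ times the bracket in Eq.~(\ref{gap}). By Eqs.~(\ref{u}) and (\ref{hot}),
\begin{equation}
j(0^+)=0,\qquad j'(\beta)=\sum_ip_iu(\rho_i)-u(\bar\rho).
\end{equation}
Linear functions cancel in $j'$, so $|j'|\le2\eta$. Integration and the supremum over ensembles give\footnote{The function $\eta$ is measurable because the infimum and the supremum may be restricted to countable dense sets.}
\begin{equation}\label{etabound}
\int_0^\beta\eta(\beta')\,d\beta'\ge\frac{\beta\cG(\beta)}2\ge\frac{\cC(\beta)^2}{16}.
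\end{equation}
No constant here depends on the size of the system or the environment.

Suppose that Eq.~(\ref{lin}) can be solved for a set of $\beta$ with an accumulation point in $(0,\infty)$. Each $j'$ is analytic and then vanishes identically. Hence $\cG=0$ and the coupling is trivial. {\it For nontrivial coupling an internal energy operator can exist at most at isolated temperatures.} We next exclude these for two classes of environments.

\subsubsection{Harmonic environments}
Assume Eq.~(\ref{lin}) at one value of $\beta$. With $V=H_{SB}-\varphi$ and $P$, $\bar P$ as in Eq.~(\ref{pure}), define
\begin{equation}
R(\gamma,t)=\Tr e^{-\gamma(H_B+V)-t\bar P}/Z_B(\gamma).
\end{equation}
At $\gamma=\beta$ the exponent is $-\beta H_\tot$ with $H_S=t\bar P/\beta-\varphi$. Hence $-\partial_\gamma\ln R=u(\rho)-\Tr\rho\varphi=0$ there, for all $t$.

The Dyson series in $V$ reads
\begin{equation}
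\begin{split}
R=\sum_{n\ge0}(-\gamma)^n\!\int\! ds\,\big\langle\Tr_S\,&e^{-s_0t\bar P}V_1e^{-s_1t\bar P}\\
&\cdots V_ne^{-s_nt\bar P}\big\rangle_B .
\end{split}
\end{equation}
The integral runs over $s_j\ge0$ with $\sum_js_j=1$, and the average is thermal at inverse temperature $\gamma$. Further, $V_j=e^{-\tau_jH_B}Ve^{\tau_jH_B}$ with $\tau_j=\gamma(s_0+\dots+s_{j-1})$. We substitute $e^{-st\bar P}=P+e^{-st}\bar P$ and multiply out. By Wick's theorem each of the $2^{n+1}$ integrands is at most $C^{n+1}\sqrt{n!}$ times its factors $e^{-s_jt}$. This bound is uniform for $\gamma$ in a small complex disk around $\beta$.

The terms without $\bar P$ sum to $R_\infty(\gamma)=\Tr_Be^{-\gamma(H_B+V_v)}/Z_B(\gamma)$, where $V_v=\langle v|V|v\rangle$. Terms with $\bar P$ and $n\le1$ are $O(e^{-t})$. For $n\ge2$, one factor $e^{-s_jt}$ integrates to at most $1/[t(n-1)!]$, and two or more to at most $1/[t^2(n-2)!]$. Thus $t(R-R_\infty)$ is uniformly bounded on the disk for $t\ge1$, and only terms with a single $\bar P$ survive as $t\to\infty$. Because of the trace, this $\bar P$ stands between two factors $V$, and its interval shrinks to zero. Resummation gives
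\begin{equation}\label{limit}
t(R-R_\infty)\to\gamma^2R_\infty\langle\Gamma_v\rangle_\gamma,\quad
\Gamma_v=\langle v|V\bar PV|v\rangle,
\end{equation}
where the average refers to the Gibbs state of $H_B+V_v$. By Vitali's theorem the limits may be differentiated in $\gamma$. It follows that $\partial_\gamma R_\infty=0$, and then that
\begin{equation}\label{cond}
\partial_\gamma\big[\gamma^2\langle\Gamma_v\rangle_\gamma\big]=0\quad\text{at }\gamma=\beta\text{ for all }v .
\end{equation}

The Gibbs state of $H_B+V_v$ is a displaced thermal state whose displacement does not depend on $\gamma$. With the Bose occupations $\bar n_n$ we therefore have
\begin{equation}
\langle\Gamma_v\rangle_\gamma=c_v+\sum_n\big[(\bar n_n+1)\|\bar PL_nv\|^2+\bar n_n\|\bar PL_n^\dagger v\|^2\big],
\end{equation}
with $c_v\ge0$ independent of $\gamma$. Summed over an orthonormal basis $\{v_i\}$, both squared norms give $w_n=\sum_{i\ne j}|\langle v_i|L_n|v_j\rangle|^2$. The result is $\sum_ic_{v_i}+\sum_nw_n\coth(\gamma\hbar\omega_n/2)$. Since
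\begin{equation}
(x^2\coth x)'=\frac{x(\sinh2x-x)}{\sinh^2x}>0\quad\text{for }x>0,
\end{equation}
Eq.~(\ref{cond}) forces all $w_n$ to vanish. Each $L_n$ is then diagonal in every basis, hence a multiple of $\id$, and the coupling is trivial.

\subsubsection{Finite environments}
Let $H(\lambda)=H(0)+\lambda X$ be a family of Hermitian matrices. Its distinct eigenvalue branches $E_k(\lambda)$ and their eigenprojections $P_k(\lambda)$ are algebraic functions and are analytic for real $\lambda$ \citep{Kato76}. We collect branches that differ by constants into {\it ladders}, on each of which $E_k=E(\lambda)+\epsilon_k$. We claim that if a fixed matrix $h$ satisfies $\Tr he^{-\beta H(\lambda)}=0$ on an interval of $\lambda$, then each ladder separately obeys
\begin{equation}\label{ladder}
\sum_{k\in\text{ladder}}e^{-\beta\epsilon_k}\Tr hP_k(\lambda)=0 .
\end{equation}

The argument is classical. If the claim failed, there would be a relation $\sum_{j=1}^ma_je^{f_j}=0$ with algebraic $a_j\ne0$ and algebraic $f_j$ whose differences are not constant. Take such a relation with minimal $m$, so that $m\ge2$. Division by the first term gives $1+\sum_{j\ge2}b_je^{g_j}=0$. The derivative of this equation is a shorter relation, so all its coefficients vanish, and $db_2/b_2=-dg_2$. On a compact Riemann surface carrying both functions, the left-hand side has at most simple poles. But the nonconstant function $g_2$ has a pole, where $dg_2$ has one of order at least two. This contradiction proves Eq.~(\ref{ladder}).

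Now assume Eq.~(\ref{lin}) at one value of $\beta$ and put $K'=K-\varphi-U_B$. For any Hermitian system operator $X$, the choice $H_S=\lambda X-\varphi-U_B$ yields $\Tr K'e^{-\beta(K'+\lambda X)}=0$. With $m_k=\Tr P_k$, first-order perturbation theory gives $\Tr XP_k=m_kE_k'$, and thus $\Tr K'P_k=m_k(E_k-\lambda E_k')$. Equation~(\ref{ladder}) then says that $E-\lambda E'$ is constant on each ladder. Hence $E''=0$, and all eigenvalues are linear in $\lambda$ with some slopes $x_k$.

By a theorem of \citet{Motzkin52}, this forces $K'$ and $X$ to commute. Explicitly, the $\lambda^2$ term of $\Tr(K'+\lambda X)^2$ gives $\Tr X^2=\sum_km_kx_k^2$. Therefore $\Tr(X-\sum_kx_kP_k)^2=0$, and $X$ commutes with $K'+\lambda X$. Since $X$ was arbitrary, $K'$ acts on the environment alone and the coupling is trivial.

In summary, {\it for a finite or harmonic environment with nontrivial coupling, no internal energy operator of the system exists at any temperature.}

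\subsection{Operators of the total system}\label{s:total}
\citet{TH20} also allow $e$ to act on the environment. They define heat as the decrease of the environmental energy $g=H_\tot-e$. For a finite environment this freedom can be examined with a single control parameter, $H_S=H_0+\lambda X$. Here $X$ is not a multiple of $\id$, and $\lambda$ ranges over an arbitrarily small interval. Properties (a) and (b), with means now taken in the total state, give
\begin{equation}
\Tr\,[g(\lambda)-U_B]\,e^{-\beta H_\tot(\lambda')}=0\quad\text{for all }\lambda,\lambda' .
\end{equation}

Suppose that at one value of $\lambda$ the total spectrum is nondegenerate and the slopes $\langle\psi_k|X|\psi_k\rangle$ of its levels are pairwise different. This holds for almost every $H_{SB}$, because the difference of two slopes is a nonzero real analytic function of the eigenbasis on the unitary group. Each ladder then consists of a single level, and Eq.~(\ref{ladder}) becomes
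\begin{equation}
\langle\psi_k(\lambda')|g(\lambda)|\psi_k(\lambda')\rangle=U_B\quad\text{for all }k,\lambda,\lambda' .
\end{equation}
Away from level crossings, $g$ thus has the same mean in {\it every} stationary state, however highly excited. {\it The average heat between any two stationary states is zero}, and all dissipated work is counted as energy of the open system. The simplest solution is $e=H_\tot-U_B$, whose failure to register heat was noted by \citet{Davoudi25}. We see that every other solution shares this defect.

This statement concerns exact solutions. Without coupling, each ladder contains a full copy of the bath spectrum and $g=H_B$ is admissible. For weak coupling it remains an approximate solution.

\subsection{Examples}
\subsubsection{Spin-boson model}
Let $d=2$ and $L_n=\kappa_n\sigma_z$ with real $\kappa_n$, and let $\Lambda=\sum_n\kappa_n^2/\hbar\omega_n$ be the polaron shift. Displacing the oscillators gives $\Tr_Be^{-\beta K}=Z_Be^{\beta\Lambda}\id$. Hence $\Phi(\id/2)=u(\id/2)=-\Lambda$. For the two eigenvectors of $\sigma_x$ one has $K_v=H_B$, so $\Phi_v=u_v=0$. Their equal mixture is $\id/2$, which gives $\cG\ge\Lambda$ and $\eta\ge\Lambda/2$.

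Moreover, $\Phi\le0$ by Eq.~(\ref{min}) with $\sigma=\rho\otimes\rho_B$. Equation~(\ref{Phi}) with $A=-T\ln\rho$ and the Golden-Thompson inequality give $\Phi\ge-\Lambda$. Thus, at every temperature,
\begin{equation}
\cG=\Lambda,\qquad\eta\ge\Lambda/2 .
\end{equation}
Both results depend on the spectral density only through $\Lambda$. They do not weaken as the number of oscillators grows.

\subsubsection{Isotropic $XY$ chain}
Let $K=\frac J2\sum_{j=1}^{N-1}(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)$ with $J>0$, and take the first spin as the system. The free-fermion solution \citep{LSM61} gives the thermal energy of the chain as
\begin{equation}
U_N=-\sum_{k=1}^N\zeta\Big(\frac{\pi k}{N+1}\Big),
\end{equation}
where $\zeta(\theta)=J\cos\theta\,\tanh(\beta J\cos\theta)$. By symmetry, $H_S=0$ leads to $\rho_S=\id/2$, so $u(\id/2)=U_N-U_{N-1}$. For the eigenvectors of $\sigma_1^z$ again $u_v=0$. Hence $\eta\ge|U_N-U_{N-1}|/2$. Since $\zeta$ is smooth, even, and periodic, the Euler-Maclaurin formula yields
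\begin{equation}
\liminf_{N\to\infty}\eta\ge\frac1{2\pi}\int_0^\pi\zeta(\theta)\,d\theta .
\end{equation}
The right-hand side tends to $J/\pi$ at low temperatures. The unavoidable error is thus at least half the magnitude of the bulk energy per spin. Only a field along $z$ on the first spin is needed to reveal it.

\section{Outlook and conclusions}
The ambiguity of heat at strong coupling disappears once the equilibrium states of different system Hamiltonians are considered together. The second law fixes the free energy, and the absence of heat in a sudden quench fixes its division into energy and entropy. The average heat is then given by Eq.~(\ref{Q}), also for processes that end far from equilibrium.

The doubts of \citet{TH20} about a fluctuating energy are confirmed for quantum systems in a stronger form. Under the same quench condition the admissible system operators are not many but none, apart from possible isolated temperatures. The origin is the curvature of the mean force functional. It vanishes classically, whereas in a quantum system any correlation with the environment makes $\cG$ positive.

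Several limitations remain. We assumed finitely many levels and, except in Sec.~\ref{s:total}, control over all directions of $H_S$. The idealized superbath enters the processes of Secs.~\ref{s:work}, \ref{s:US}, and \ref{s:free}, but not the results on energy operators. We do not know whether isolated exceptional temperatures can occur for infinite environments with bounded coupling. Nor do we exclude operators that involve an infinite environment, such as the one that assigns half of the interaction energy to a resonant level in the wide-band limit \citep{Bruch16}. Finally, operators that depend on the history of a process \citep{Rivas20} lie outside the present setting.

\end{document}
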